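\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\sloppy

\title{The critical density for weaving Gaussian Gabor frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any $M$ Gaussians generate woven Gabor frames on every separated set of lower density greater than $M$, and that this bound is sharp for any $M$ distinct Gaussians. We also determine all lattices of rational density on which any $M$ Gaussians are woven.
\end{abstract}

\maketitle

\section{Main results}
\label{s1}

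By a \emph{Gaussian} we mean a function
$$
g(t)=(2\re c)^{1/4}e^{-\pi ct^2},\qquad c\in\C,\quad \re c>0 .
$$
Up to constant factors, these are the functions obtained from $e^{-\pi t^2}$ by dilations and by rotations of the time-frequency plane. For $z=(x,\xi)\in\R^2$ put $\pi(z)g(t)=e^{2\pi i\xi t}g(t-x)$. The Gabor system $\G(g,\Lambda)=\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a \emph{frame} if
$$
\sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g\rangle|^2\asymp\|f\|_2^2,\qquad f\in L^2(\R).
$$

We write $B(z,r)$ for the closed disc of radius $r$ about $z$, and $B_r=B(0,r)$. A set $\Lambda\subset\R^2$ is \emph{separated} if the distances between its points are bounded away from zero. Its lower Beurling density is
$$
D^-(\Lambda)=\liminf_{r\to\infty}\,\inf_{z\in\R^2}\frac{\card(\Lambda\cap B(z,r))}{\pi r^2}.
$$
For a single window the frames are described by a theorem of Lyubarskii, Seip and Wallst\'en.

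\begin{theorem}[\cite{Ly,Se,SW}]
\label{lsw}
Let $g$ be a Gaussian and let $\Lambda$ be separated. Then $\G(g,\Lambda)$ is a frame if and only if $D^-(\Lambda)>1$.
\end{theorem}

Suppose now that at each point of $\Lambda$ we may use any one of $M$ Gaussians $g_1,\dots,g_M$. A partition $\Lambda=\Lambda_1\cup\dots\cup\Lambda_M$ gives the system $\bigcup_j\G(g_j,\Lambda_j)$, which is called a \emph{weaving}. We say that $g_1,\dots,g_M$ are \emph{woven on $\Lambda$} if
\begin{equation}
\label{woven}
\sum_{j=1}^M\sum_{\lambda\in\Lambda_j}|\langle f,\pi(\lambda)g_j\rangle|^2\asymp\|f\|_2^2,\qquad f\in L^2(\R),
\end{equation}
for all partitions, with constants independent of the partition.

Woven frames were introduced by Bemrose, Casazza, Gr\"ochenig, Lammers and Lynch \cite{BCGLL}. They asked whether finitely many Gaussians are always woven on $a\Z\times b\Z$ when $ab<1$, and expected a positive answer \cite[Section~8]{BCGLL}. D\"orfler \cite{Do} studied systems glued from Gabor frames over large regions. D\"orfler and Faulhuber \cite{DF} obtained weaving results in which Gaussians of comparable width are accompanied by sufficiently many Hermite functions. The closest work is a recent announcement of Faulhuber and Lazzeri, which contains the following results.

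\begin{theorem}[\cite{FL}]
\label{fl}
\begin{itemize}
\item[(i)] Let $\Lambda$ be a lattice of rational density strictly between $1$ and $2$. Then every Gaussian has a partner, obtained from a unipotent automorphism of $\Lambda$, such that the two are not woven on $\Lambda$.
\item[(ii)] If the density of the lattice exceeds the number of windows, then the Gaussian weavings in which the choice of the window is constant along the direction fixed by the automorphisms are frames with uniform bounds.
\end{itemize}
\end{theorem}

Thus density greater than $1$ is not enough, and the problem is to find the density that is. Part (ii) treats partitions of a lattice into parallel lines, whereas \eqref{woven} has to hold for all partitions. We solve the problem with no restriction on the partition or on the shapes of the Gaussians, and for arbitrary separated sets.

\begin{theorem}
\label{main}
Let $g_1,\dots,g_M$ be Gaussians.
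\begin{itemize}
\item[(i)] If $\Lambda\subset\R^2$ is separated and $D^-(\Lambda)>M$, then $g_1,\dots,g_M$ are woven on $\Lambda$.
\item[(ii)] If $g_1,\dots,g_M$ are pairwise distinct, then there is a separated periodic set $\Lambda$ with $D^-(\Lambda)=M$ on which they are not woven.
\end{itemize}
\end{theorem}

In particular, the question in \cite{BCGLL} has a positive answer whenever $ab<1/M$. For rational $ab$ this condition is exact.

\begin{theorem}
\label{lattice}
Let $\Lambda\subset\R^2$ be a lattice of rational density $D$. Every family of $M$ Gaussians is woven on $\Lambda$ if and only if $D>M$.
\end{theorem}

The examples needed for Theorem~\ref{lattice} rest on the mechanism of Theorem~\ref{fl}(i), which is due to Faulhuber and Lazzeri. We combine three unipotent automorphisms in order to include the endpoint $D=M$.

The substance of the paper is Theorem~\ref{main}(i). For a periodic partition it follows from Theorem~\ref{lsw}, because one of the parts has density greater than $1$. In general all the parts may have lower density zero. Each window turns the problem into one about zeros of an entire function, but different windows lead to different complex structures on $\R^2$. Jensen's formula then counts zeros in ellipses of different shapes, and adding these counts loses a factor that depends on the eccentricities. By Theorem~\ref{main}, the true threshold does not depend on them at all.

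We replace Jensen's formula by a dimension count for the small complex time-frequency shifts of a single function $f$. Up to an exponentially small error these shifts span a finite-dimensional space. Its dimension is at most the area of the set where \emph{all} the spectrograms of $f$ are large. On the other hand, it is at least the number of separated zeros that \emph{each} spectrogram has in the same set.

\section{Reduction to a uniqueness theorem}
\label{s2}

Fix Gaussians $g_1,\dots,g_M$ and write $\overline{g_j(t)}=(2\re c_j)^{1/4}e^{-\pi c_jt^2}$. For a tempered distribution $f$ put $V_jf(z)=\langle f,\pi(z)g_j\rangle$ and
$$
\B_jf(w)=(2\re c_j)^{1/4}\int_\R f(t)e^{-\pi c_jt^2+2\pi tw}\,dt,\qquad w\in\C .
$$
The function $\B_jf$ is entire. With the real linear bijection $L_j(x,\xi)=c_jx-i\xi$ of $\R^2$ onto $\C$ we have $V_jf(z)=e^{-\pi c_jx^2}\B_jf(L_jz)$, and so
\begin{equation}
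\label{barg}
|V_jf(z)|=|\B_jf(w)|e^{-\varphi_j(w)},\qquad w=L_jz,\quad \varphi_j(w)=\frac{\pi(\re w)^2}{\re c_j}.
\end{equation}

We use standard properties of the short-time Fourier transform \cite[Chapters 3 and 11]{Gr}. Each $V_j$ is an isometry of $L^2(\R)$ into $L^2(\R^2)$. If $f$ is tempered, then $|V_jf(z)|\le C(1+|z|)^N$ for some $N\ge0$, and $f=\int V_kf(y)\pi(y)g_k\,dy$ in the weak sense. Therefore
\begin{equation}
\label{inv}
V_jf(z)=\int_{\R^2}V_kf(y)\langle\pi(y)g_k,\pi(z)g_j\rangle\,dy,
\qquad |\langle\pi(y)g_k,\pi(z)g_j\rangle|\le Ce^{-2\kappa|z-y|^2},
\end{equation}
where $\kappa>0$ depends only on the windows. It follows that the truncations
$$
f_\varrho=\int_{|y|\le\varrho}V_1f(y)\,\pi(y)g_1\,dy,\qquad\varrho\ge1,
$$
satisfy
\begin{equation}
\label{trunc}
\begin{aligned}
|V_j(f-f_\varrho)(z)|&\le C\varrho^Ne^{-\kappa(\varrho-|z|)^2},&&|z|\le\varrho,\\
|V_jf_\varrho(z)|&\le C\varrho^Ne^{-\kappa(|z|-\varrho)^2},&&|z|\ge\varrho .
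\end{aligned}
\end{equation}

A truncation $h=f_\varrho$ is an entire function with Gaussian decay in every horizontal strip. Hence the complex shifts
$$
T_\zeta h(t)=e^{2\pi\beta t}h(t-\alpha),\qquad\zeta=(\alpha,\beta)\in\C^2,
$$
belong to $L^2(\R)$ and depend holomorphically on $\zeta$. Moving the line of integration, we get
\begin{equation}
\label{shift}
\B_jT_\zeta h(w)=e^{-\pi c_j\alpha^2+2\pi\alpha\beta}\,e^{2\pi\alpha w}\,\B_jh(w+\beta-c_j\alpha).
\end{equation}
Together with \eqref{barg} this gives
\begin{equation}
\label{shift2}
|V_jT_\zeta h(z)|\le e^{C|\zeta|(|z|+|\zeta|)}\max_{|y-z|\le C|\zeta|}|V_jh(y)| .
\end{equation}

Theorem~\ref{main}(i) is a consequence of the following statement, which is proved in Section~\ref{s4}.

\begin{theorem}
\label{uniq}
Let $\Lambda_1,\dots,\Lambda_M\subset\R^2$ be separated sets, not necessarily disjoint. Assume that for some $D>M$ and $r>0$
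\begin{equation}
\label{dens}
\sum_{j=1}^M\card(\Lambda_j\cap B(z,r))\ge D\pi r^2,\qquad z\in\R^2 .
\end{equation}
If $f$ is a tempered distribution and $V_jf=0$ on $\Lambda_j$ for all $j$, then $f=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
We use Beurling's method of weak limits; see \cite{GOR} for its use with Gabor systems. The upper bound in \eqref{woven} holds because each $\G(g_j,\Lambda)$ is a Bessel system. All partitions of $\Lambda$ satisfy \eqref{dens} with the same $D>M$ and $r$.

Suppose that there is no uniform lower bound. Then there are partitions $(\Lambda_j^n)_j$ and unit vectors $f_n\in L^2(\R)$ for which the sum in \eqref{woven} is at most $1/n$. Let $\omega(z)=(1+|z|)^{-3}$ and
$$
I_n(y)=\int_{\R^2}\omega(z-y)|V_1f_n(z)|^2\,dz+n\sum_j\sum_{\lambda\in\Lambda_j^n}\omega(\lambda-y)|V_jf_n(\lambda)|^2 .
$$
We have $\int I_n\le2\|\omega\|_1$ and $\int|V_1f_n|^2=1$. So there is $y_n$ with $0<I_n(y_n)\le2\|\omega\|_1|V_1f_n(y_n)|^2$. Let $h_n$ be the multiple of $\pi(-y_n)f_n$ with $V_1h_n(0)=1$. Then
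$$
\int_{\R^2}\omega|V_1h_n|^2+n\sum_j\sum_{\lambda\in\Lambda_j^n-y_n}\omega(\lambda)|V_jh_n(\lambda)|^2\le2\|\omega\|_1 .
$$

Along a subsequence, $V_1h_n$ converges weakly in $L^2(\omega)$ to some $\Phi$, and the sets $\Lambda_j^n-y_n$ converge locally to separated sets $\Lambda_j$, which again satisfy \eqref{dens}. Let $f$ be the tempered distribution $\int\Phi(y)\pi(y)g_1\,dy$. By \eqref{inv}, $V_jh_n\to V_jf$ locally uniformly. Thus $V_1f(0)=1$ and $V_jf=0$ on $\Lambda_j$, which contradicts Theorem~\ref{uniq}.
\end{proof}

\section{Two dimension estimates}
\label{s3}

In this section and the next, $R$ runs through a sequence tending to infinity, and inequalities involving $R$ are meant for all sufficiently large $R$. The Lebesgue measure of a set $K$ is denoted by $|K|$.

The first lemma is an eigenvalue count in the manner of Landau \cite{La}. Its point is that the window in condition (a) may depend on $z$.

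\begin{lemma}
\label{upper}
Let $h_R$ be truncations as in Section~\ref{s2}, let $\ell>0$, and let $K\subset\R^2$ be compact. Assume that
\begin{enumerate}
\item[(a)] for every $z\notin K$ there are $j$ and $\eta>0$ such that $|V_jh_R(Ry)|\le e^{-(\ell+\eta)R^2}$ for all $y$ in a neighborhood of $z$ independent of $R$\textup;
\item[(b)] there are $\kappa',S'>0$ such that $|V_1h_R(Rz)|\le e^{-\kappa'R^2|z|^2}$ for $|z|\ge S'$.
\end{enumerate}
Then for every $\mu>|K|$ there are $\eta,\delta\in(0,1)$ and subspaces $W_R\subset L^2(\R)$ such that $\dim W_R<\mu R^2$ and
$$
\dist(T_\zeta h_R,W_R)\le e^{-(\ell+\eta)R^2},\qquad|\zeta|\le\delta R .
$$
\end{lemma}

\begin{proof}
Take an open set $\Omega\supset K$ with $|\Omega|<\mu$. By (b) and \eqref{shift2}, there is $S$ such that
\begin{equation}
\label{far}
|V_1T_\zeta h_R(Rz)|\le e^{-(\ell+2+|z|)R^2},\qquad|z|\ge S,\quad|\zeta|\le2R .
\end{equation}
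Cover the compact set $B_S\setminus\Omega$ by finitely many of the neighborhoods in (a). Using \eqref{shift2} again, we find first $\eta\in(0,1)$ and then $\delta\in(0,1)$ with the following property: for each $z\in B_S\setminus\Omega$ there is $j$ such that
\begin{equation}
\label{near}
|V_jT_\zeta h_R(Ry)|\le e^{-(\ell+3\eta)R^2},\qquad|y-z|\le\delta,\quad|\zeta|\le2\delta R .
\end{equation}

Let $J$ be the average of the operators $\psi\mapsto\langle\psi,T_\zeta h_R\rangle T_\zeta h_R$ over the ball $|\zeta|\le2\delta R$ in $\C^2$. It is positive and compact. Let $W_R$ be the span of its eigenvectors with eigenvalues greater than $e^{-2(\ell+2\eta)R^2}$, and let $\Pi$ be the orthogonal projection onto $W_R$.

If $\psi\perp W_R$ and $\|\psi\|_2=1$, then the average of $|\langle T_\zeta h_R,\psi\rangle|^2$ over this ball is at most $e^{-2(\ell+2\eta)R^2}$. The function $\langle T_\zeta h_R,\psi\rangle$ is holomorphic in $\zeta$, so by the mean value inequality its modulus is at most $4e^{-(\ell+2\eta)R^2}$ for $|\zeta|\le\delta R$. This proves the estimate for the distance.

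Next, $\Pi\le e^{2(\ell+2\eta)R^2}J$, and hence
\begin{equation}
\label{proj}
\|\Pi\pi(y)g_j\|_2\le e^{(\ell+2\eta)R^2}\max_{|\zeta|\le2\delta R}|V_jT_\zeta h_R(y)|,\qquad y\in\R^2 .
\end{equation}
By \eqref{far}, $\|\Pi\pi(Rz)g_1\|_2\le e^{-|z|R^2}$ for $|z|\ge S$. For $z\in B_S\setminus\Omega$ take $j$ as in \eqref{near} and expand $\pi(Rz)g_1$ in the vectors $\pi(y)g_j$. We use \eqref{proj} for $|y-Rz|\le\delta R$ and the bound $\|\Pi\|\le1$ for the other $y$. This gives
$$
\|\Pi\pi(Rz)g_1\|_2\le C\int_{\R^2}e^{-2\kappa|y-Rz|^2}\|\Pi\pi(y)g_j\|_2\,dy\le Ce^{-\eta R^2}+Ce^{-\kappa\delta^2R^2}.
$$
Since $V_1$ is an isometry, we conclude that
$$
\dim W_R=R^2\int_{\R^2}\|\Pi\pi(Rz)g_1\|_2^2\,dz\le R^2|\Omega|+o(1)<\mu R^2 .\qedhere
$$
\end{proof}

For the opposite estimate we need some facts on subharmonic functions. A sequence $u_R$ of subharmonic functions in $\C$ that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$ \cite[Theorem~4.1.9]{Ho}. If $u_R\to u$ in $L^1_{\rm loc}$, then the mean value inequality shows that
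\begin{enumerate}
\item[(H1)] $\limsup u_R(w_R)\le u(w)$ whenever $w_R\to w$;
\item[(H2)] for every $w$ there are $w_R\to w$ with $u_R(w_R)\to u(w)$.
\end{enumerate}

We also use a differentiability theorem of Calder\'on--Zygmund type \cite{CZ}, in the form proved in \cite{ABC}. Convolve a finite measure on $\R^2$ with a kernel that is homogeneous of degree $-1$ and smooth off the origin. Then for almost every $p$ the convolution differs from some affine function by $o(r)$ in the mean over $B(p,r)$, as $r\to0$.

\begin{lemma}
\label{taylor}
Let $u\not\equiv-\infty$ be subharmonic in $\C$, and let $m$ be the density of the absolutely continuous part of $\frac1{2\pi}\Delta u$. Every compact set $X\subset\C$ contains compact sets $E$, with $|X\setminus E|$ arbitrarily small, that have the following property. For each $p\in E$ the value $u(p)$ is finite, and there is a polynomial $Q(h)=q_1h+q_2h^2$ such that
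\begin{equation}
\label{tay}
u(p+h)\le u(p)+\re Q(h)+\tfrac\pi2m(p)|h|^2+o(|h|^2),\qquad h\to0,
\end{equation}
with equality when $h\to0$ in such a way that $p+h\in E$.
\end{lemma}

\begin{proof}
By the Riesz decomposition, $\nabla u$ is locally the sum of a smooth field and a convolution as above. At a point $p$ of differentiability the linear part of the approximating field is a limit of rescaled gradients, and so is itself a gradient. Applying the Poincar\'e inequality on the discs $B(p,2^{-k}r)$ and summing over $k$, we get a real polynomial $P_p$ of degree at most $2$ with
\begin{equation}
\label{mean}
\lim_{r\to0}r^{-4}\int_{B(p,r)}|u-P_p|=0 .
\end{equation}
The means of $u$ over $B(p,r)$ tend to $u(p)$, so $u(p)=P_p(p)$.

Let $l_p$ be the affine part of $P_p$ at $p$. The subharmonic functions $r^{-2}(u-l_p)(p+rh)$ converge in $L^1_{\rm loc}$ to $(P_p-l_p)(p+h)$ as $r\to0$. Taking Laplacians and using Lebesgue's differentiation theorem for measures, we see that $\Delta P_p=2\pi m(p)$ for almost every $p$. Property (H1) on the circle $|h|=1$ now gives \eqref{tay}.

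By Egorov's theorem we may choose $E$, consisting of such points, so that \eqref{mean} is uniform on $E$. If $p,w\in E$ and $r=|w-p|$, then the mean of $|P_w-P_p|$ over $B(w,r)$ is $o(r^2)$. As $P_w-P_p$ has degree at most $2$, it follows that $u(w)-P_p(w)=(P_w-P_p)(w)=o(r^2)$.
\end{proof}

The next lemma is the main step. Roughly, it says that the small complex shifts of an entire function have as many degrees of freedom as there are zeros in the absolutely continuous part of its limit zero distribution.

\begin{lemma}
\label{lower}
Let $F_R$ be entire functions such that $R^{-2}\log|F_R|$ converges in $L^1_{\rm loc}$ to a subharmonic function $u$, and let $m$ be as in Lemma~\ref{taylor}. Let $X\subset\C$ be compact, let $0<\mu<\int_Xm$, and let $\varphi$ be a continuous real function on $\C$ with $\varphi\le u$ on $X$.

Then there are finite sets $\Gamma_R$, lying within distance $C/R$ of $X$, such that $\mu R^2\le\card\Gamma_R\le CR^2$ and the following holds. If
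$$
A_R(\sigma,s)=\sum_{\gamma\in\Gamma_R}d_\gamma e^{R^2\sigma\gamma}F_R(\gamma+s),
\qquad\max_{\gamma\in\Gamma_R}|d_\gamma|e^{R^2\varphi(\gamma)}=1,
$$
where the coefficients $d_\gamma$ may depend on $R$, then for every $\delta>0$
\begin{equation}
\label{low}
\limsup_{R\to\infty}R^{-2}\log\max_{|\sigma|,|s|\le\delta}|A_R(\sigma,s)|\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We choose the nodes. Approximating $m$ from below by simple functions, we find finitely many disjoint compact sets $E_k\subset X$ and numbers $m_k>0$ such that
$$
m>m_k\ \text{ on }E_k,\qquad\sum_km_k|E_k|\ge\mu,
$$
and $E=\bigcup_kE_k$ has the property in Lemma~\ref{taylor}. For each $k$ take those points of the lattice $(R\sqrt{m_k})^{-1}(\Z+i\Z)$ whose cells meet $E_k$. Let $\Gamma_R$ be the union of these sets, which are disjoint for large $R$. It has the required position and cardinality.
\medskip

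\textbf{Step 2.} We find a point near which the terms of $A_R$ dominate. Put
$$
b(w)=\lim_{r\to0}\,\limsup_{R\to\infty}\,\max\{R^{-2}\log|d_\gamma|:\ \gamma\in\Gamma_R,\ |\gamma-w|<r\},\qquad w\in E .
$$
The function $b$ is upper semicontinuous and $\max_E(b+\varphi)=0$. Hence $\max_E(b+u)\ge0$.

Fix $\tau>0$ with $2\tau|w|\le\delta/2$ on $E$. Let $p\in E$ be a point where $b(w)+u(w)+\tau|w|^2$ attains its maximum, and put $\sigma_0=2\tau\bar p$. Then $|\sigma_0|\le\delta/2$,
\begin{equation}
\label{atp}
b(p)+u(p)+\re(\sigma_0p)\ge0,
\end{equation}
and
\begin{equation}
\label{peak}
b(w)+u(w)+\re\big(\sigma_0(w-p)\big)\le b(p)+u(p)-\tau|w-p|^2,\qquad w\in E .
\end{equation}

Let $p\in E_k$, write $m_*=m(p)$, and let $Q$ be the polynomial in \eqref{tay}. We move $p$ to the origin and remove $Q$ by setting
$$
\widetilde F(h)=F_R(p+h)e^{-R^2(u(p)+Q(h))},\qquad
\tilde d_h=d_{p+h}\,e^{R^2(-b(p)+\sigma_0h+Q(h))},
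$$
where $h\in\Gamma_R-p$ in the second formula. The corresponding limit functions are
$$
\tilde u(h)=u(p+h)-u(p)-\re Q(h),\qquad
\tilde b(h)=b(p+h)-b(p)+\re(\sigma_0h+Q(h)).
$$
Both vanish at $0$, and by \eqref{peak} we have $\tilde b(h)+\tilde u(h)\le-\tau|h|^2$ on $E-p$. Finally, put
$$
\widetilde A(s)=\sum_{h\in\Gamma_R-p}\tilde d_h\,e^{-\pi m_*R^2\bar sh}\,\widetilde F(h+s).
$$
Since $Q(h+s)=Q(h)+Q(s)+2q_2sh$, we have
\begin{equation}
\label{back}
A_R(\sigma(s),s)=e^{R^2(b(p)+u(p)+\sigma(s)p+Q(s))}\,\widetilde A(s),
\qquad\sigma(s)=\sigma_0-2q_2s-\pi m_*\bar s .
\end{equation}
\medskip

\textbf{Step 3.} Fix $\theta>0$ with $3\theta<\tau$ and $2\theta<\frac\pi2(m_*-m_k)$. We show that, for all sufficiently small $r>0$,
\begin{equation}
\label{key}
\tilde b(h)+\tilde u(h+s)-\pi m_*\re(\bar sh)\le\big(\tfrac\pi2m_*+2\theta\big)|s|^2,
\qquad h\in E-p,\quad|s|\le r .
\end{equation}
By Lemma~\ref{taylor} there is $r_0>0$ such that $\tilde u(h)\le(\frac\pi2m_*+\theta)|h|^2$ for $|h|\le2r_0$, and $\tilde u(h)\ge(\frac\pi2m_*-\theta)|h|^2$ for $h\in E-p$ with $|h|\le r_0$. So for $|h|,|s|\le r_0$ the left-hand side of \eqref{key} is at most
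$$
(3\theta-\tau)|h|^2+\big(\tfrac\pi2m_*+2\theta\big)|s|^2 .
$$
For $|h|\ge r_0$ and $s=0$ it is at most $-\tau r_0^2$. By upper semicontinuity and compactness, it stays negative for $|h|\ge r_0$ and small $|s|$. This proves \eqref{key}.

We also take $r$ smaller than the distance from $p$ to $E\setminus E_k$. By \eqref{key}, (H1), the definition of $b$ and compactness,
\begin{equation}
\label{terms}
\big|\tilde d_h\,e^{-\pi m_*R^2\bar sh}\,\widetilde F(h+s)\big|
\le\exp\Big(\big(\tfrac\pi2m_*+2\theta\big)R^2|s|^2+o(R^2)\Big)
\end{equation}
uniformly for $h\in\Gamma_R-p$ and $|s|\le r$.
\medskip

\textbf{Step 4.} We recover one coefficient from $\widetilde A$ by a weighted Cauchy formula of the kind introduced in \cite{BA}. By the definition of $b(p)$ and by (H2), along a subsequence there are $h_0\in\Gamma_R-p$ and $y\in\C$, both depending on $R$ and tending to $0$, such that
\begin{equation}
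\label{mainterm}
|\tilde d_{h_0}\widetilde F(y)|=e^{o(R^2)} .
\end{equation}

Let $G_0(w)$ be the Weierstrass sigma function of $\Z+i\Z$ divided by $w$. It equals $1$ at $0$, vanishes at the other lattice points, and satisfies $|G_0(w)|\le Ce^{\pi|w|^2/2}$. Put $G(h)=G_0(R\sqrt{m_k}\,(h-h_0))$ and
$$
\Theta(s)=G(y-s)\,e^{-\pi m_*R^2\bar s(s-y)} .
$$
Then
\begin{equation}
\label{theta}
|\Theta(s)|\le\exp\Big(\big(\tfrac\pi2m_k-\pi m_*\big)R^2|s|^2+o(R^2)\Big),\qquad|s|\le r .
\end{equation}
For $h\in\Gamma_R-p$ consider
$$
\psi_h(s)=\Theta(s)\,e^{-\pi m_*R^2\bar sh}\,\widetilde F(h+s),\qquad s_h=y-h .
$$
We have $\psi_h(s_h)=G(h)\widetilde F(y)$ and $\partial\psi_h/\partial\bar s=-\pi m_*R^2(s-s_h)\psi_h$.

There are $O(R^2)$ points $s_h$. So we can choose $r_R\in[r/2,r]$ such that their distances from the circle $|s|=r_R$ are at least a constant times $R^{-2}$. By the Cauchy--Pompeiu formula, the expression
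$$
\frac1{2\pi i}\int_{|s|=r_R}\frac{\psi_h(s)}{s-s_h}\,ds+m_*R^2\iint_{|s|<r_R}\psi_h
$$
equals $G(h)\widetilde F(y)$ if $|s_h|<r_R$, and equals $0$ otherwise. If $|s_h|<r_R$ and $R$ is large, then $p+h$ belongs to the lattice attached to $E_k$, and so $G(h)=0$ unless $h=h_0$. We multiply by $\tilde d_h$ and sum over $h$:
$$
\tilde d_{h_0}\widetilde F(y)=\sum_h\frac{\tilde d_h}{2\pi i}\int_{|s|=r_R}\frac{\psi_h(s)}{s-s_h}\,ds
+m_*R^2\iint_{|s|<r_R}\Theta\widetilde A .
$$

By \eqref{terms} and \eqref{theta}, the modulus of the sum of the contour integrals is at most
$$
\exp\Big(\big(2\theta-\tfrac\pi2(m_*-m_k)\big)R^2r_R^2+o(R^2)\Big),
$$
which is negligible compared with \eqref{mainterm}. Also $|\Theta|\le e^{o(R^2)}$ in the disc. Therefore $\max_{|s|\le r}|\widetilde A(s)|\ge e^{-o(R^2)}$ along the subsequence.

If $r$ is small, then $|\sigma(s)|\le\delta$ and $|s|\le\delta$ for $|s|\le r$. By \eqref{back} and \eqref{atp}, the upper limit in \eqref{low} is at least $-Cr$, with $C$ independent of $r$. It remains to let $r\to0$.
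\end{proof}

\section{Proof of Theorem \ref{uniq}}
\label{s4}

Assume that $f\ne0$. We pass to scaling limits, as in Azarin's theory of limit sets \cite{Az}. Put
$$
u_{j,R}(w)=R^{-2}\log|\B_jf(Rw)| .
$$
By \eqref{barg}, $u_{j,R}(w)\le\varphi_j(w)+CR^{-2}\log(2+R|w|)$. Moreover, $\B_jf(w_j)\ne0$ for some $w_j$, and then $u_{j,R}(w_j/R)\to0$. Hence, along a sequence $R\to\infty$, each $u_{j,R}$ converges in $L^1_{\rm loc}$ to a subharmonic function $u_j$ with $u_j\le\varphi_j$ and $u_j(0)=0$. The functions
$$
v_j=(u_j-\varphi_j)\circ L_j
$$
are the limits of $v_{j,R}(z)=R^{-2}\log|V_jf(Rz)|$. They are upper semicontinuous and nonpositive, they vanish at $0$, and (H1) and (H2) hold for them as well.

Passing to a subsequence, we may assume that the measures $R^{-2}\sum_{\lambda\in\Lambda_j}\delta_{\lambda/R}$ converge vaguely to measures $\nu_j$. Since $\Lambda_j$ is separated, $\nu_j$ is absolutely continuous. By \eqref{dens},
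\begin{equation}
\label{sum}
\nu_1(K)+\dots+\nu_M(K)\ge D|K|
\end{equation}
for every compact set $K$. The function $\B_jf$ vanishes on $L_j\Lambda_j$, so the image of $\nu_j$ under $L_j$ is dominated by $\frac1{2\pi}\Delta u_j$. It is therefore dominated by the absolutely continuous part of this measure.

For $\ell>0$ put $H=H(\ell)=\sqrt{(\ell+3)/\kappa}$ and define the closed sets
\begin{align*}
K_\ell&=\{z:\ v_j(z)\ge-\ell\ \text{ for all }j\},\\
Y_\ell&=\{z:\ v_1(y)\ge-\ell-2\ \text{ for some }y\in B(z,H+1)\}.
\end{align*}
The dimension count takes place in $K_\ell$. The set $Y_\ell$ accounts for the error made by truncating $f$.
\medskip

\emph{Claim 1. Let $\mathcal A_S=\{z: S\le|z|\le S+2H+2\}$. For all $\ell,S>0$ and all $j$,}
\begin{equation}
\label{count}
\nu_j(K_\ell\cap B_S)\le|K_\ell\cap B_S|+|Y_\ell\cap\mathcal A_S| .
\end{equation}

Let $h_R=f_\varrho$ with $\varrho=(S+H+1)R$. By \eqref{trunc}, for every $k$
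\begin{equation}
\label{err}
|V_k(f-h_R)(Rz)|\le e^{-(\ell+2)R^2},\qquad|z|\le S+1 .
\end{equation}
We check the hypotheses of Lemma~\ref{upper} for $K=(K_\ell\cap B_S)\cup(Y_\ell\cap\mathcal A_S)$. The second estimate in \eqref{trunc} gives (b), and also (a) at the points with $|z|>S+2H+2$. If $z\in B_S\setminus K_\ell$, then $v_k(z)<-\ell$ for some $k$, and (a) follows from (H1) and \eqref{err}. Finally, if $z\notin Y_\ell$, then by (H1) we have $v_{1,R}\le-\ell-2$ on $B(z,H+1)$. For $|z'-z|\le1$ this implies
$$
|V_1h_R(Rz')|\le C\int_{\R^2}|V_1f(y)|e^{-2\kappa|y-Rz'|^2}dy
\le Ce^{-(\ell+2)R^2}+CR^Ne^{-\kappa H^2R^2},
$$
and (a) holds again.

Suppose that \eqref{count} fails, and choose $\mu$ with $|K|<\mu<\nu_j(K_\ell\cap B_S)$. Lemma~\ref{upper} gives $\eta$, $\delta$ and the spaces $W_R$. Lemma~\ref{lower} applies to
$$
F_R(w)=\B_jf(Rw),\qquad X=L_j(K_\ell\cap B_S),\qquad\varphi=\varphi_j-\ell,
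$$
and gives sets $\Gamma_R$ with $\card\Gamma_R>\dim W_R$. Hence there are coefficients $d_\gamma$, normalized as in Lemma~\ref{lower}, such that the functional
$$
\Psi(h)=\sum_{\gamma\in\Gamma_R}d_\gamma\,\B_jh(R\gamma),\qquad h\in L^2(\R),
$$
vanishes on $W_R$. By \eqref{barg} its norm is at most $CR^2e^{\ell R^2}$. Therefore
$$
|\Psi(T_\zeta h_R)|\le CR^2e^{-\eta R^2},\qquad|\zeta|\le\delta R .
$$

Let $|\sigma|,|s|\le\delta'$, and take $\zeta=(\alpha,\beta)$ with $\alpha=R\sigma/(2\pi)$ and $\beta=Rs+c_j\alpha$. If $\delta'$ is small, then $|\zeta|\le\delta R$ and $L_j^{-1}(\gamma+s)\in B_{S+1}$ for all $\gamma\in\Gamma_R$. By \eqref{shift},
$$
\Big|\sum_{\gamma\in\Gamma_R}d_\gamma e^{R^2\sigma\gamma}\,\B_jh_R(R(\gamma+s))\Big|\le CR^2e^{(C\delta'-\eta)R^2}.
$$
By \eqref{err} and \eqref{barg}, replacing $h_R$ by $f$ changes this sum by at most $CR^2e^{(C\delta'-2)R^2}$. The constants do not depend on $\delta'$. So for small $\delta'$ we get $|A_R(\sigma,s)|\le e^{-\eta R^2/2}$ whenever $|\sigma|,|s|\le\delta'$. This contradicts \eqref{low}.
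\medskip

\emph{Claim 2. For every $\ell>0$ there is $\ell'>0$ such that $|K_{\ell'}\cap B(z,1)|\ge1$ for all $z\in Y_\ell$.}

Let $y\in B(z,H+1)$ and $v_1(y)\ge-\ell-2$. By (H2) there are $y_R\to y$ with $v_{1,R}(y_R)\to v_1(y)$. Fix $j$. By \eqref{inv} there are points $y_R'$ such that
$$
v_{j,R}(y_R')-\kappa|y_R'-y_R|^2\ge v_{1,R}(y_R)-CR^{-2}.
$$
They stay bounded, because $V_jf$ grows at most polynomially. By (H1), a limit point $y'$ satisfies $v_j(y')-\kappa|y'-y|^2\ge-\ell-2$. Since $v_j\le0$, we get $v_j(y')\ge-\ell-2$ and $|y'-z|\le2H+1$.

Apply the mean value inequality to $u_j$ on a disc about $L_jy'$ that contains $L_jB(z,1)$ and whose radius depends only on $\ell$ and the windows. The mean of $\varphi_j$ over this disc exceeds its value at the center by an amount that depends only on the radius. Using $v_j\le0$ once more, we obtain $\int_{B(z,1)}|v_j|\le C(\ell)$. The claim follows from Chebyshev's inequality.
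\medskip

We now sum \eqref{count} over $j$ and use \eqref{sum}:
$$
(D-M)\,|K_\ell\cap B_S|\le M\,|Y_\ell\cap\mathcal A_S|,\qquad S>0 .
$$
Integration over $S\in[\rho,2\rho]$ gives
$$
(D-M)\,\rho\,|K_\ell\cap B_\rho|\le M(2H+2)\,|Y_\ell\cap B_{2\rho+2H+2}| .
$$
Integrating the inequality of Claim~2 over $z\in Y_\ell\cap B_S$, we get $|Y_\ell\cap B_S|\le\pi|K_{\ell'}\cap B_{S+1}|$. Since $D>M$, there is $c(\ell)>0$ such that
\begin{equation}
\label{grow}
|K_{\ell'}\cap B_{3\rho}|\ge c(\ell)\,\rho\,|K_\ell\cap B_\rho|\qquad\text{for all large }\rho .
\end{equation}

The origin belongs to every $Y_\ell$, so by Claim~2 there is $\ell$ with $|K_\ell\cap B_1|\ge1$. Starting from this $\ell$ and applying \eqref{grow} three times, we find a subset of $B_{27\rho}$ of area at least $c\rho^3$ for all large $\rho$. This is impossible, and so $f=0$. \qed

\section{Proof of sharpness and remarks}
\label{s5}

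For an even integer $N>0$ let $\T_N$ be the space of distributions $f=\sum_{k\in\Z}a_k\delta_k$ with $a_{k+N}=a_k$, and let $P=N\Z\times\Z$. If $f\in\T_N$, then $|V_jf|$ is $P$-periodic.

Suppose that $f\ne0$ is a time-frequency shift of an element of $\T_N$ and that $V_jf=0$ on a separated set $\Lambda_j$ for each $j$. Then $\bigcup_j\G(g_j,\Lambda_j)$ is not a frame. Indeed, $V_1f$ is bounded, so \eqref{trunc} holds without the power of $\varrho$. Hence $\|f_\varrho\|_2^2\ge\int_{B_{\varrho/2}}|V_1f_\varrho|^2\gtrsim\varrho^2$ for large $\varrho$, while the sum in \eqref{woven} for $f_\varrho$ is $O(\varrho)$. It is therefore enough to cover $\Lambda$ by the zero sets of $V_1f,\dots,V_Mf$.

As in \cite{BBG}, we regard a sum of shifts of a complex Gaussian as a Laurent series in an exponential variable. For $f=\sum a_k\delta_k$ the function $\B_jf$ is a constant multiple of
$$
F(w)=\sum_{k\in\Z}a_ke^{-\pi c_jk^2}e^{2\pi kw}.
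$$
Comparing coefficients, we see that the functions $\B_jf$, $f\in\T_N$, are exactly the entire solutions of
\begin{equation}
\label{quasi}
F(w+i)=F(w),\qquad F(w+Nc_j)=e^{\pi c_jN^2+2\pi Nw}F(w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $N=2$, $f_0=\sum_k\delta_{2k}$ and $f_1=\sum_k\delta_{2k+1}$. By \eqref{quasi}, $\B_jf_0/\B_jf_1$ is a nonconstant elliptic function with periods $i$ and $2c_j$. So $\Phi_j=(\B_jf_0/\B_jf_1)\circ L_j$ is a real analytic $P$-periodic map of $\R^2$ to the Riemann sphere. It takes all but finitely many values at two or more distinct points of $\R^2/P$.

If $\Phi_j\equiv\Phi_k$, then comparing the differentials at a regular point shows that $L_j$ is a complex multiple of $L_k$, that is, $c_j=c_k$. Thus for $j\ne k$ the set $\{\Phi_j=\Phi_k\}$ has measure zero, and so has its image under $\Phi_j$.

Hence for almost every $a\in\C$ the sets $\Phi_j^{-1}(a)$ are pairwise disjoint, and each of them contains a union $\Lambda_j$ of two cosets of $P$. The function $V_j(f_0-af_1)$ vanishes on $\Lambda_j$, and $\Lambda=\bigcup_j\Lambda_j$ is a separated periodic set of density $M$.
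\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
In view of Theorem~\ref{main}(i), we may assume that $D\le M$. For each $S\in SL_2(\R)$ there is a unitary (metaplectic) operator $U$ such that $U\pi(z)U^{-1}$ is a unimodular multiple of $\pi(Sz)$. It acts on tempered distributions and takes Gaussians to unimodular multiples of Gaussians \cite[Chapter~4]{Fo}. So it suffices to treat one lattice of density $D$.

Let $q$ be a positive multiple of $2M$ such that $q/D$ is an integer. Put $N=q^2/D$ and $\Lambda=q^{-1}P$. Then $\Lambda$ has density $D$, $q$ divides $N$, and $N\ge q^2/M$. We use the coordinates $(y,\xi)$ with $y=x/N$. In these coordinates $P=\Z^2$ and $\Lambda=q^{-1}\Z^2$. Let $z_0=(\frac1{MN},0)$.
\medskip

\textbf{Step 1.} Denote by $Z(g,f)$ the zero set of $\langle f,\pi(z)g\rangle$. Then $Z(Ug,Uf)=SZ(g,f)$. If $Uf$ is a multiple of $\pi(v)f$, it follows that $Z(Ug,f)=SZ(g,f)-v$.

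Let $U_1$ be multiplication by $e^{\pi it^2}$, and let $U_2$ be the Fourier multiplier $e^{-\pi iN^2\xi^2}$. An element of $\T_N$ is a measure on $\Z$, and its Fourier transform is a measure on $N^{-1}\Z$. So on $\T_N$ the operator $U_1$ is modulation by $1/2$, and $U_2$ is translation by $N/2$. Multiplication $W$ by $e^{\pi it^2/N}$ maps $\T_N$ onto itself and corresponds to $(y,\xi)\mapsto(y,\xi+y)$. Put $U_3=WU_2W^{-1}$. For $f\in\T_N$ we obtain $Z(U_ng,f)=\gamma_nZ(g,f)$, where
\begin{align*}
\gamma_1(y,\xi)&=(y,\xi)+\big(Ny-\tfrac12\big)(0,1),\\
\gamma_2(y,\xi)&=(y,\xi)+\big(N\xi-\tfrac12\big)(1,0),\\
\gamma_3(y,\xi)&=(y,\xi)+\big(N\xi-Ny-\tfrac12\big)(1,1).
\end{align*}

On $z_0+\Lambda$ we have $Ny\in\frac1M+\Z$ and $N\xi\in\Z$. Modulo $P$, the three maps therefore act on this coset as translations by the vectors
$$
\big(0,\tfrac1M-\tfrac12\big),\qquad\big(-\tfrac12,0\big),\qquad\big(-\tfrac1M-\tfrac12,-\tfrac1M-\tfrac12\big),
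$$
all of which lie in $\Lambda$. So $\gamma=\gamma_1\gamma_2\gamma_3$ acts on $(z_0+\Lambda)/P$ as translation by $(-\frac1M,0)$.
\medskip

\textbf{Step 2.} Consider the $q^2/M$ points $(k/q,l/q)$ with $0\le k<q/M$ and $0\le l<q$. They represent all cosets of $\frac1M\Z\times\Z$ in $\Lambda$, and their sum lies in $P$ because $q/M$ is even. Replace $(0,0)$ in this list by $(-\frac1M,0)$, and append $N-q^2/M$ copies of $(0,0)$. After moving one entry by an element of $P$, we get points $\lambda_1,\dots,\lambda_N\in\Lambda$ that still represent all these cosets and satisfy $\sum_n(z_0+\lambda_n)=0$.

Take any Gaussian $g_1$, and let $w_n$ be the image of the point $z_0+\lambda_n$ under $L_1$. The theta function
$$
\vartheta(w)=\sum_{k\in\Z}(-1)^ke^{-\pi Nc_1(k+1/2)^2+2\pi(k+1/2)w}
$$
is odd and satisfies $\vartheta(w+i)=-\vartheta(w)$ and $\vartheta(w+Nc_1)=-e^{\pi Nc_1+2\pi w}\vartheta(w)$. Since $N$ is even and $\sum_nw_n=0$, the product $\prod_n\vartheta(w-w_n)$ satisfies \eqref{quasi} with $j=1$. So there is a nonzero $f\in\T_N$ such that $Z(g_1,f)$ contains all the points $z_0+\lambda_n$.

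Let $g_j$ be the Gaussian proportional to $(U_1U_2U_3)^{j-1}g_1$, $1\le j\le M$. By Step~1, the $P$-periodic set $Z(g_j,f)=\gamma^{j-1}Z(g_1,f)$ contains the points $z_0+\lambda_n-(\frac{j-1}M,0)$. These $M$ sets cover $z_0+\Lambda$. Hence the zero sets of $V_j\pi(-z_0)f$ cover $\Lambda$, and $g_1,\dots,g_M$ are not woven on $\Lambda$.
\end{proof}

\subsection*{Further remarks}

1. The proof in Section~\ref{s2} uses only that each $\Lambda_j$ is separated. Thus $\bigcup_j\G(g_j,\Lambda_j)$ is a frame for any separated sets satisfying \eqref{dens} with $D>M$, and the frame bounds depend only on the windows, on $D$ and $r$, and on the separation constants. Translating each $\Lambda_j$ by its own fixed vector preserves this hypothesis, with a slightly smaller $D$ and a larger $r$. So Theorem~\ref{main}(i) holds for all windows $e^{-\alpha t^2+\beta t}$ with $\re\alpha>0$ and $\beta\in\C$.
\medskip

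2. Part (ii) of Theorem~\ref{main} applies to real Gaussians of different widths, however close these widths are. The critical density for separated sets therefore jumps from $1$ to $M$ as soon as $M$ equal windows are made distinct.
\medskip

3. For a lattice of irrational density between $1$ and $M$ we do not know whether $M$ Gaussians are always woven. Our examples need a sublattice of integer covolume, and such a lattice has none.

\end{document}
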